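\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Sn}{\mathbf S^n}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Energy convexity without $\eps$-regularity]{Energy convexity of intrinsic bi-harmonic maps into spheres: a proof without $\eps$-regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laurain and Lin proved that the intrinsic bi-energy satisfies a convexity inequality at every weakly intrinsic bi-harmonic map of small bi-energy from the unit $4$-ball into a sphere. Their proof rests on an $\eps$-regularity theorem for fourth order systems. We give a short proof, with the same hypotheses and constants, which needs no regularity theory for bi-harmonic maps. Its analytic tools are the Sobolev inequality and the $L^2$ theory of the Dirichlet problem for the Laplacian. The main step is a weighted $L^4$ bound for the tension field, obtained by inserting one test function into a conservation law. As an application, we recover the long time existence, energy convexity and convergence of the intrinsic bi-harmonic map heat flow with small initial bi-energy.
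\end{abstract}

\maketitle

\section{Introduction}

\subsection{Intrinsic bi-harmonic maps}
Let $B_1$ be the unit ball of $\R^4$ and $\Sn$ the unit sphere of $\R^{n+1}$. The \textit{tension field} of a map $u\in W^{2,2}(B_1,\Sn)$ is the tangential part of $\Delta u$, namely
\[
\tau(u)=(\Delta u)^\top=\Delta u+|\nabla u|^2u\,.
\]
It satisfies
\begin{equation}\label{pyth}
\la\tau(u),u\ra=0\quad\text{and}\quad|\Delta u|^2=|\tau(u)|^2+|\nabla u|^4\,.
\end{equation}
We normalize the \textit{intrinsic bi-energy} as $I(u)=\int_{B_1}|\tau(u)|^2\,dx$. Its critical points are the \textit{weakly intrinsic bi-harmonic maps}. More generally, we call $u$ an \textit{approximate bi-harmonic map with error} $f\in L^2(B_1,\R^{n+1})$ if
\begin{equation}\label{crit}
\frac12\,\frac{d}{ds}\bigg|_{s=0}I\left(\frac{u+s\psi}{|u+s\psi|}\right)=\int_{B_1}\la f,\psi\ra\,dx
\quad\text{for all }\psi\in C_c^\infty(B_1,\R^{n+1})\,.
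\end{equation}
Critical points correspond to $f=0$, and a nonzero $f$ will only be needed for the heat flow.

In dimension four weakly intrinsic bi-harmonic maps are smooth in the interior, see Wang \cite{Wa04}, Ku \cite{Ku08} and Lamm--Rivi\`ere \cite{LR}. For the extrinsic bi-energy $\int|\Delta u|^2$ the regularity theory goes back to Chang--Wang--Yang \cite{CWY99}. None of these regularity theorems is used below.

\subsection{The intrinsic bi-harmonic map heat flow}
By \eqref{pyth}, the negative $L^2$-gradient flow of $\frac12I$ with initial and boundary data $u_0$ is
\begin{equation}\label{flow}
\left\{
\begin{aligned}
&u_t=-\big(\Delta^2u+2\dv(|\nabla u|^2\nabla u)\big)^\top&&\text{in }B_1\times(0,T)\,,\\
&u=u_0&&\text{on }B_1\times\{0\}\,,\\
&u=u_0\,,\quad\partial_\nu u=\partial_\nu u_0&&\text{on }\partial B_1\times(0,T)\,,
\end{aligned}
\right.
\end{equation}
where $\nu$ is the outer unit normal. Thus every time slice of a smooth solution satisfies \eqref{crit} with $f=-u_t$. Global existence for this flow was obtained by Lamm \cite{Lamm05} for closed domains of dimension at most four and non-positively curved targets. Spherical targets and small initial bi-energy were treated by Laurain and Lin \cite{LaL}.

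\subsection{Main results}
Our aim is a simple proof of the following theorem of Laurain and Lin \cite[Theorem 1.4]{LaL}. All references to \cite{LaL} are to its arXiv version of May 2018.

\begin{thm}\label{THM1}
There is a constant $\eps_0>0$ with the following property. Let $u,v\in W^{2,2}(B_1,\Sn)$ satisfy $u=v$ and $\partial_\nu u=\partial_\nu v$ on $\partial B_1$, and let
\[
\int_{B_1}|\Delta u|^2\,dx\le\eps_0\,,\qquad\int_{B_1}|\nabla v|^4\,dx\le\eps_0\,.
\]
If $u$ is weakly intrinsic bi-harmonic, then
\begin{equation}\label{convexity}
\frac18\int_{B_1}|\Delta v-\Delta u|^2\,\le\,\frac12\int_{B_1}|\tau(v)-\tau(u)|^2\,\le\,\int_{B_1}|\tau(v)|^2-\int_{B_1}|\tau(u)|^2\,.
\end{equation}
\end{thm}

If both maps are critical points, their roles can be exchanged, and uniqueness follows.

\begin{cor}\label{COR1}
For given values of $u$ and $\partial_\nu u$ on $\partial B_1$, there is at most one weakly intrinsic bi-harmonic map $u\in W^{2,2}(B_1,\Sn)$ with $\int_{B_1}|\Delta u|^2\,dx\le\eps_0$.
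\end{cor}

The model for Theorem \ref{THM1} is the energy convexity of harmonic maps on the $2$-disk, due to Colding and Minicozzi \cite{CM08}, see also Lamm--Lin \cite{LL13}. For extrinsic bi-harmonic maps, Hineman, Huang and Wang \cite{HHW14} proved convexity by combining pointwise derivative estimates with a second order Hardy inequality. The proof in \cite{LaL} follows the same scheme. Most of its work goes into the bounds
\begin{equation}\label{pointwise}
|\nabla^lu(x)|\le C\|\Delta u\|_{L^2(B_1)}(1-|x|)^{-l}\,,\qquad l=1,2,3\,.
\end{equation}
These refine a result of Laurain--Rivi\`ere \cite{LaR}, and are derived from the gauge construction of \cite{LR}, a Morrey decay iteration, Riesz potential estimates and a bootstrap. The later extension to conformal-harmonic maps by Lin and Zhu \cite{LZ} also relies on \eqref{pointwise}, and we know of no earlier proof that avoids it.

Two observations make \eqref{pointwise} unnecessary. First, if the Euler--Lagrange equation is left in its weak form, then no third derivatives appear, and an exact identity reduces the theorem to an estimate of the single integral $\int|v-u|^2|\Delta u|^2$. Second, this estimate follows from
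\begin{equation}\label{key0}
\big\|(1-|x|^2)\,\tau(u)\big\|_{L^4(B_1)}\le C\|\tau(u)\|_{L^2(B_1)}\,.
\end{equation}
Now $\tau(u)$ solves a \textit{linear second order} equation whose first order coefficients are small in $L^4$, and \eqref{key0} is obtained by solving an adjoint equation once. The argument takes place on the whole ball, and never shows or uses that $u$ is continuous.

\begin{rem}
Several ingredients are borrowed. Testing the equation with $v-u$, whose normal part is quadratically small, comes from \cite{CM08}. A Hardy inequality is used to absorb a boundary weight in \cite{Wang12,HHW14,LaL}, and the splitting \eqref{split} appears in the proof of \cite[Lemma 2.3]{LaL}. Equation \eqref{conservation} is a form of the known conservation law given by the rotations of the sphere, see \cite{LR} and Hornung--Moser \cite{HM12}. Improving a very weak solution of a linear equation by duality is a classical device, see for instance Brezis \cite{Br08}, and Kim--Tsai \cite{KT20} for critical drifts. Our contribution is the estimate \eqref{key0} in this elementary form and the reduction of Theorem \ref{THM1} to it.
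\end{rem}

The same lemmas give the application to the heat flow, cf.\ \cite[Theorem 1.8 and Corollary 1.9]{LaL}.

\begin{thm}\label{THM2}
There is a constant $\eps_1>0$ such that, for every $u_0\in C^\infty(\overline{B_1},\Sn)$ with $\int_{B_1}|\Delta u_0|^2\,dx\le\eps_1$, problem \eqref{flow} has a solution
\[
u\in C^0([0,\infty),W^{2,2}(B_1))\cap C^\infty(\overline{B_1}\times(0,\infty),\Sn)\,.
\]
For some $T_1>0$ and all $t_2>t_1\ge T_1$ it satisfies
\begin{equation}\label{flowconv}
\frac1{16}\int_{B_1}|\Delta u(t_1)-\Delta u(t_2)|^2\,\le\,I(u(t_1))-I(u(t_2))\,.
\end{equation}
As $t\to\infty$, $u(t)$ converges in $W^{2,2}(B_1)$ to a smooth intrinsic bi-harmonic map, which is the unique map of Corollary \ref{COR1} with the boundary data of $u_0$.
\end{thm}

\begin{rem}
In \cite{LaL} the solution is stated to be smooth on $\overline{B_1}\times[0,\infty)$. We do not claim this, because it requires compatibility conditions: it forces the right-hand side of the equation in \eqref{flow}, evaluated at $u_0$, to vanish on $\partial B_1$. That fails for $u_0=(\cos(c|x|^4),\sin(c|x|^4),0,\dots,0)$ with any $c\ne0$.
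\end{rem}

Section \ref{s2} contains the entire proof of Theorem \ref{THM1}. Theorem \ref{THM2} is deduced in Section \ref{s3}, with the routine short time existence deferred to Appendix \ref{app}.

\section{Energy convexity and uniqueness}\label{s2}

Integrals and function spaces are over $B_1$, and $\|\cdot\|_p$ is the $L^p$ norm. Matrices carry the Hilbert--Schmidt norm, and $\nabla a\cdot\nabla b=\sum_k\partial_ka\,\partial_kb$. We set
\[
\rho(x)=1-|x|^2\,,\qquad X=W^{2,2}\cap W^{1,2}_0\,.
\]
Recall that $W^{2,2}_0$, the closure of $C_c^\infty$, consists of those $\phi\in X$ with $\partial_\nu\phi=0$ on $\partial B_1$, and that $\Delta:X\to L^2$ is an isomorphism \cite[Theorems 8.3 and 8.12]{GT}. The Sobolev embedding $W^{1,2}\subset L^4$ therefore gives
\begin{equation}\label{sob}
\|\phi\|_4\le C\|\nabla\phi\|_2\quad\text{and}\quad\|\nabla\phi\|_4\le C\|\Delta\phi\|_2\qquad\text{for }\phi\in X\,.
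\end{equation}
The same constants work for vector or matrix valued $\phi$, because $\|\phi\|_4^2\le\sum_i\|\phi^i\|_4^2$. Below, $C$ denotes universal constants, and $\delta\in(0,1)$ is called \textit{small} if it lies below a universal threshold.

We start with a classical inequality.

\begin{lemma}[Hardy inequality]\label{hardy}
For $w\in W^{1,4}_0(B_1,\R^{n+1})$ we have $\|w/\rho\|_4\le\|\nabla w\|_4$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $w\in C_c^\infty$. Since $\dv(\rho^{-3}x)=(4+2|x|^2)\rho^{-4}$,
\[
4\|w/\rho\|_4^4\le\int|w|^4\dv(\rho^{-3}x)=-\int\rho^{-3}\,x\cdot\nabla|w|^4\le4\|w/\rho\|_4^3\,\|\nabla w\|_4\,.\qedhere
\]
\end{proof}

In the rest of this section $u\in W^{2,2}(B_1,\Sn)$ satisfies \eqref{crit}. For Theorem \ref{THM1} one may take $f=0$ throughout. We write
\[
L=\Delta+|\nabla u|^2\,,\qquad\tau=\tau(u)=Lu\,,
\]
so that for any scalar or matrix valued function $h$,
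\begin{equation}\label{leibniz}
L(hu)=(\Delta h)u+2\nabla h\cdot\nabla u+h\tau\,.
\end{equation}

\begin{lemma}\label{firstvar}
For every $\psi\in W^{2,2}_0\cap L^\infty(B_1,\R^{n+1})$,
\begin{equation}\label{EL}
\int\la\tau,L\psi\ra=\int\Big(\la f,\psi\ra+\la u,\psi\ra|\tau|^2+2\big\la\tau,\nabla\la u,\psi\ra\cdot\nabla u\big\ra\Big)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let first $\psi\in C_c^\infty$. The variation in \eqref{crit} is differentiable in the Banach algebra $W^{2,2}\cap L^\infty$, with derivative $\phi=\psi-\la u,\psi\ra u$ at $s=0$. The derivative of its tension field is $L\phi+2\la\nabla u,\nabla\phi\ra u$. As $\tau\perp u$, \eqref{crit} says that $\int\la\tau,L\phi\ra=\int\la f,\psi\ra$. This is \eqref{EL}, by \eqref{leibniz} with $h=\la u,\psi\ra$.

A general $\psi$ is the limit, in $W^{2,2}$ and almost everywhere, of a uniformly bounded sequence in $C_c^\infty$. (Compose an approximating sequence with a smooth compactly supported map of $\R^{n+1}$ that is the identity on the ball of radius $\|\psi\|_\infty+1$.) We pass to the limit using $W^{2,2}\subset W^{1,4}$ and dominated convergence.
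\end{proof}

The next proposition takes the place of $\eps$-regularity.

\begin{prop}\label{key}
If $\|\nabla u\|_4\le\delta$ and $\delta$ is small, then $\|\rho\tau\|_4\le C(\|\tau\|_2+\|f\|_2)$.
\end{prop}

\begin{proof}
Take $\psi=\xi u$ in \eqref{EL}, where $\xi\in C_c^\infty$ has values in the antisymmetric matrices. Since $\la u,\xi u\ra=\la\tau,\xi\tau\ra=0$, \eqref{leibniz} gives the conservation law
\begin{equation}\label{conservation}
\int\big\la\tau,(\Delta\xi)u+2\nabla\xi\cdot\nabla u\big\ra=\int\la f,\xi u\ra\,.
\end{equation}
Both sides are continuous in the $W^{2,2}$ norm of $\xi$. Hence \eqref{conservation} holds for all antisymmetric $\xi\in W^{2,2}_0$, bounded or not.

For $a\in\R^{n+1}$ let $a\wedge u$ be the matrix $(a^iu^j-u^ia^j)$. Then $|a\wedge u|\le2|a|$ and $(a\wedge u)u=a-\la a,u\ra u$. Given $g\in L^2(B_1,\R^{n+1})$, there is an antisymmetric $\zeta\in X$ with
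\begin{equation}\label{adjoint}
\Delta\zeta=(g-2\nabla\zeta\cdot\nabla u)\wedge u\,.
\end{equation}
Indeed, $\|\nabla\zeta\cdot\nabla u\|_2\le C\delta\|\Delta\zeta\|_2$ by \eqref{sob}, so the contraction principle applies in the norm $\|\Delta\zeta\|_2$. Multiplying \eqref{adjoint} by $\zeta$ and integrating, we find
\[
\|\nabla\zeta\|_2^2\le2\big(\|g\|_{4/3}+2\delta\|\nabla\zeta\|_2\big)\|\zeta\|_4\,.
\]
By \eqref{sob} and the smallness of $\delta$, it follows that
\begin{equation}\label{zeta}
\|\zeta\|_4+\|\nabla\zeta\|_2\le C\|g\|_{4/3}\,.
\end{equation}
Moreover, \eqref{adjoint} and $\tau\perp u$ give
\[
\big\la\tau,(\Delta\zeta)u+2\nabla\zeta\cdot\nabla u\big\ra=\la\tau,g\ra\,.
\]
Both $\rho$ and $\zeta$ vanish on $\partial B_1$, so $\xi=\rho\zeta$ belongs to $W^{2,2}_0$. We insert it into \eqref{conservation}. Using $\nabla\rho=-2x$, $\Delta\rho=-8$ and then \eqref{zeta}, we obtain
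\[
\int\la\rho\tau,g\ra=\int\big\la\tau,\,4x\cdot\nabla(\zeta u)+8\zeta u\big\ra+\int\la f,\rho\zeta u\ra
\le C\big(\|\tau\|_2+\|f\|_2\big)\|g\|_{4/3}\,.
\]
Since $L^2$ is dense in $L^{4/3}$, the claim follows by duality.
\end{proof}

Now let $v\in W^{2,2}(B_1,\Sn)$ have the same boundary values and normal derivative as $u$, and set
\[
w=v-u\in W^{2,2}_0\,,\qquad D=\|\Delta w\|_2\,,\qquad N=\big\||w|\,\Delta u\big\|_2\,.
\]
Note that $N<\infty$ because $|w|\le2$, and that $\|\nabla w\|_4\le CD$ by \eqref{sob}.

\begin{lemma}\label{weighted}
If $\|\nabla u\|_4,\ \|\tau\|_2,\ \|f\|_2\le\delta$ and $\delta$ is small, then $N\le C\delta D$.
\end{lemma}

\begin{proof}
Lemma \ref{hardy} and Proposition \ref{key} give
\[
\big\||w|\,\tau\big\|_2\le\|w/\rho\|_4\,\|\rho\tau\|_4\le C\delta D\,.
\]
The matrix $w\otimes u=(w^iu^j)$ belongs to $X$, and $|\nabla(w\otimes u)|^2=|\nabla w|^2+|w|^2|\nabla u|^2$ since $|u|=1$. By \eqref{sob} and the product rule,
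\[
\big\||w|\,|\nabla u|^2\big\|_2\le\delta\|\nabla(w\otimes u)\|_4\le C\delta\|\Delta(w\otimes u)\|_2\le C\delta(D+N)\,.
\]
As $|\Delta u|\le|\tau|+|\nabla u|^2$, we get $N\le C\delta(D+N)$, and the last term can be absorbed.
\end{proof}

\begin{lemma}\label{algebra}
If $\|\nabla u\|_4,\ \|\nabla v\|_4\le\delta$, then
\begin{align}
\|\tau(v)-\tau-\Delta w\|_2&\le N+C\delta D\,,\label{A1}\\
\Big|I(v)-I(u)-\|\tau(v)-\tau\|_2^2-2\int\la f,w\ra\Big|&\le N^2+C\delta ND\,.\label{A2}
\end{align}
\end{lemma}

\begin{proof}
Put $m=|\nabla v|^2-|\nabla u|^2=\la\nabla(u+v),\nabla w\ra$, so that $\|m\|_2\le C\delta D$. Then
\begin{equation}\label{split}
\tau(v)-\tau=Lw+mv\,,
\end{equation}
and \eqref{A1} follows from $|\nabla u|^2\le|\Delta u|$. Next, $\la\tau,v\ra=\la\tau,w\ra$ and $\la u,w\ra=-\frac12|w|^2$. Hence \eqref{split} and \eqref{EL} with $\psi=w$ give the identity
\begin{align*}
I(v)-I(u)-\|\tau(v)-\tau\|_2^2&=2\int\la\tau,Lw+mv\ra\\
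&=\int\Big(2\la f,w\ra-|w|^2|\tau|^2-2\big\la\tau,\nabla|w|^2\cdot\nabla u\big\ra+2m\la\tau,w\ra\Big)\,.
\end{align*}
Since $|\tau|\le|\Delta u|$, the integrals of the last three terms are bounded in absolute value by $N^2$, $4N\|\nabla w\|_4\|\nabla u\|_4$ and $2N\|m\|_2$. This proves \eqref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $\delta$ be small and $\eps_0=\delta^4$. By \eqref{pyth}, Lemmas \ref{weighted} and \ref{algebra} apply with $f=0$. They give
\[
\|\tau(v)-\tau(u)\|_2\ge(1-C\delta)D\ge\tfrac12D\,,
\]
which is the first inequality in \eqref{convexity}, and then
\[
I(v)-I(u)\ge\|\tau(v)-\tau(u)\|_2^2-C\delta^2D^2\ge(1-4C\delta^2)\,\|\tau(v)-\tau(u)\|_2^2\,,
\]
which implies the second.
\end{proof}

\begin{rem}
The proof shows that $\eps_0$ does not depend on $n$. It also shows that $\|\Delta v-\Delta u\|_2^2$, $\|\tau(v)-\tau(u)\|_2^2$ and $I(v)-I(u)$ agree up to factors $1+O(\eps_0^{1/4})$.
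\end{rem}

\section{Long time existence and convergence of the flow}\label{s3}

We write $H^s=W^{s,2}(B_1)$. For maps into $\Sn$, expanding $\Delta^2|u|^2=0$ turns the equation in \eqref{flow} into
\begin{equation}\label{semilinear}
u_t+\Delta^2u+Q(u)=0\,,\qquad Q(u)=2\dv(|\nabla u|^2\nabla u)+\lambda u\,,
\end{equation}
where $\lambda=4\la\nabla u,\nabla\Delta u\ra+|\Delta u|^2+2|\nabla^2u|^2+2|\nabla u|^4$. We shall use that
\begin{equation}\label{clamped}
\Delta^2:H^{k+4}\cap W^{2,2}_0\to H^k\quad\text{is an isomorphism for }k=0,1,2,\dots\,,
\end{equation}
see \cite[Chapter 2]{GGS}. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{short}
For $u_0\in C^\infty(\overline{B_1},\Sn)$ there are $T\in(0,\infty]$ and a solution $u\in C^0([0,T),H^2)\cap C^\infty(\overline{B_1}\times(0,T),\Sn)$ of \eqref{flow} such that either $T=\infty$ or $\limsup_{t\to T}\|u(t)\|_{H^4}=\infty$.
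\end{lemma}

As in \cite{Wang12,Lin13,HHW14,LaL}, the convexity along the flow comes from the eventual monotonicity of $\|u_t\|_2$. Here that monotonicity is itself read off from the lemmas of Section \ref{s2}.

\begin{proof}[Proof of Theorem \ref{THM2}]
Let $\delta$ be small and $\eps_1=(\delta/2)^4$. Let $u$ be given by Lemma \ref{short}, and put $z=u-u_0$ and $I(t)=I(u(t))$. We write $K$ for constants depending on $u_0$. Since $I'=-2\|u_t\|_2^2$, we have
\begin{equation}\label{dissipation}
\|\tau(u(t))\|_2\le\|\Delta u_0\|_2\le\delta^2/4\quad\text{and}\quad\int_0^T\|u_t\|_2^2\,dt<\infty\,.
\end{equation}

\smallskip\noindent\textit{Step 1: a priori bounds.}
The function $y(t)=\|\nabla u(t)\|_4$ is continuous, and $y(0)\le\delta/2$. By \eqref{pyth} and \eqref{dissipation} we have $\|\Delta z\|_2\le\delta^2+y^2$, so \eqref{sob} gives $y\le\delta/2+C(\delta^2+y^2)$. This excludes the value $y=\delta$. Therefore
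\[
\|\nabla u\|_4<\delta\quad\text{and}\quad\|z\|_{H^2}\le C\delta\qquad\text{on }[0,T)\,.
\]
By the Sobolev and interpolation inequalities, $\|\nabla^3z\|_4\le C\|z\|_{H^4}$ and
\[
\|\nabla^2z\|_4^2\le C\|z\|_{H^3}^2\le C\|z\|_{H^2}\|z\|_{H^4}\le C\delta\|z\|_{H^4}\,.
\]
Also $|Q(u)|\le C(|\nabla u||\nabla^3u|+|\nabla^2u|^2)$, because $|\nabla u|^2\le|\Delta u|$. Hence \eqref{semilinear} and \eqref{clamped} yield $\|z\|_{H^4}\le C\|u_t\|_2+C\delta\|z\|_{H^4}+K$, and we conclude that
\begin{equation}\label{H4}
\|u\|_{H^4}+\|\Delta u\|_4^2\le K(1+\|u_t\|_2)\qquad\text{on }(0,T)\,.
\end{equation}

\smallskip\noindent\textit{Step 2: comparison of two times.}
For $s,t\in(0,T)$ we apply Lemma \ref{algebra} to $u(t)$, with $v=u(s)$, $w=u(s)-u(t)$ and $f=-u_t(t)$. By \eqref{A1}, $\|\tau(v)-\tau\|_2^2\ge\frac12D^2-(N+C\delta D)^2$, so \eqref{A2} gives
\[
I(s)-I(t)+2\int\la u_t(t),w\ra\ge\tfrac14D^2-4N^2\,.
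\]
Now $N\le\|\Delta u(t)\|_4\|w\|_4$ and $\|w\|_4^2\le C\|\nabla w\|_2^2\le C\|w\|_2D$. By Young's inequality, with $a(t)=C\|\Delta u(t)\|_4^4$,
\begin{equation}\label{twotimes}
I(s)-I(t)+2\int\la u_t(t),w\ra\ge\tfrac18D^2-a(t)\|w\|_2^2\,.
\end{equation}
If $\|u_t(t)\|_2\le\delta$, then $4N^2\le\frac18D^2$ by Lemma \ref{weighted}, so \eqref{twotimes} holds without its last term.

Adding \eqref{twotimes} to the same inequality with $s$ and $t$ exchanged, and taking $s=t+h$, we get
\[
\frac d{dt}\|u(t+h)-u(t)\|_2^2\le\big(a(t)+a(t+h)\big)\|u(t+h)-u(t)\|_2^2\,.
\]
We apply Gronwall's lemma, divide by $h^2$ and let $h\to0$. This gives
\begin{equation}\label{ut}
\|u_t(t_2)\|_2\le\|u_t(t_1)\|_2\,\exp\int_{t_1}^{t_2}a\,dt\qquad\text{for }0<t_1<t_2<T\,.
\end{equation}
The same argument without $a$ shows that $\|u_t\|_2$ is non-increasing on every open interval on which it is less than $\delta$.

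\smallskip\noindent\textit{Step 3: conclusion.}
Suppose that $T<\infty$. Then $a\in L^1(0,T)$ by \eqref{H4} and \eqref{dissipation}. So \eqref{ut} and \eqref{H4} bound $\|u(t)\|_{H^4}$ as $t\to T$, contrary to Lemma \ref{short}. Thus $T=\infty$.

By \eqref{dissipation} there is $T_1>0$ with $\|u_t(T_1)\|_2<\delta$. By Step 2 and continuity, $\|u_t\|_2$ is non-increasing on $[T_1,\infty)$. For $t_2>t_1\ge T_1$ it follows that
\[
2\int\la u_t(t_2),u(t_1)-u(t_2)\ra\le2\int_{t_1}^{t_2}\|u_t\|_2^2\,dt=I(t_1)-I(t_2)\,.
\]
Inserting this into \eqref{twotimes}, with $s=t_1$, $t=t_2$ and without the last term, gives \eqref{flowconv}.

Since $I(t)$ converges, \eqref{flowconv} shows that $u(t)$ has a limit $u_\infty$ in $H^2$. By \eqref{H4}, the convergence is also weak in $H^4$ and strong in $H^{7/2}$. As $\|u_t\|_2\to0$, we obtain $\Delta^2u_\infty+Q(u_\infty)=0$, and $u_\infty$ is smooth by \eqref{clamped} and \eqref{Qmaps} below. Finally $\|\Delta u_\infty\|_2^2\le2\delta^4\le\eps_0$ for small $\delta$, so Corollary \ref{COR1} applies.
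\end{proof}

\appendix
\section{Short time existence}\label{app}

We use the following case of \cite[Theorems 3.3.3 and 3.3.4, Corollary 3.4.6]{Henry}. Let $A$ be a positive definite self-adjoint operator on a Hilbert space $H$, let $0\le\alpha<1$, and let $F:D(A^\alpha)\to H$ be a continuous polynomial map. Then the problem $z'+Az=F(z)$, $z(0)=0$, has a maximal solution
\[
z\in C^0([0,T),D(A^\alpha))\cap C^\infty((0,T),D(A^\alpha))\,,
\]
with $z(t)\in D(A)$ for $t>0$. If $T<\infty$, then $z$ is unbounded in $D(A^\alpha)$.

\begin{proof}[Proof of Lemma \ref{short}]
Take $H=L^2(B_1,\R^{n+1})$, $A=\Delta^2$ with domain $H^4\cap W^{2,2}_0$, and $\alpha=7/8$. By interpolation and the Sobolev embeddings, $D(A^\alpha)\subset H^{7/2}\subset W^{1,\infty}\cap W^{2,4}$. For integers $k\ge4$, the products $H^{k-1}\cdot H^{k-3}$ and $H^{k-2}\cdot H^{k-2}$ lie in $H^{k-3}$. Hence the formula in \eqref{semilinear} defines continuous polynomial maps
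\begin{equation}\label{Qmaps}
Q:H^{7/2}\to L^2\quad\text{and}\quad Q:H^k\to H^{k-3}\quad(k\ge4)\,.
\end{equation}
With $F(z)=-\Delta^2u_0-Q(u_0+z)$ we obtain an $\R^{n+1}$-valued solution $u=u_0+z$ of \eqref{semilinear}, which has the required data and satisfies the stated alternative. From $z=A^{-1}(F(z)-z')$, \eqref{clamped} and \eqref{Qmaps} we get inductively $z\in C^\infty((0,T),H^k)$ for all $k$.

It remains to check that $|u|=1$. The function $q=\frac12(|u|^2-1)$ vanishes at $t=0$ and lies in $W^{2,2}_0$ for $t>0$. The scalar product of \eqref{semilinear} with $u$ reads
\[
q_t+\Delta^2q+2\dv(|\nabla u|^2\nabla q)+2\lambda q=0\,.
\]
Multiplying by $q$ and using $\|q\|_4^2\le C\|\nabla q\|_2^2\le C\|q\|_2\|\Delta q\|_2$, we find
\[
\frac12\frac d{dt}\|q\|_2^2+\|\Delta q\|_2^2\le C\big(\|\nabla u\|_\infty^2+\|\lambda\|_2\big)\|q\|_2\|\Delta q\|_2\,.
\]
The factor in parentheses is locally bounded on $[0,T)$, because $u\in C^0([0,T),H^{7/2})$. Young's inequality and Gronwall's lemma now give $q\equiv0$.
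\end{proof}

\end{document}
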